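\documentclass[reqno,12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,tikz}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}[1]{\mathsf{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\gap}{{\bullet}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Maximally nonassociative quasigroups]
{Counting maximally nonassociative quadratic\\
quasigroups by orienting a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an odd prime power $q$, let $\sigma(q)$ count the quadratic
orthomorphisms of $\F_q$ whose quasigroups are maximally nonassociative.
Dr\'apal and Wanless proved that $\sigma(q)/q^2$ tends to $953/2^{15}$
along $q\equiv1\bmod4$ and to $825/2^{16}$ along $q\equiv3\bmod4$.
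We give a short proof. Almost every quadratic orthomorphism determines an
orientation of the four-dimensional cube, and its quasigroup is maximally
nonassociative exactly when that orientation has no source and no sink.
The two constants are then obtained by counting orientations of a single
graph with twelve edges.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A triple $(u,v,w)$ in a quasigroup $(Q,*)$ is \emph{associative} if
$(u*v)*w=u*(v*w)$. The quasigroup is \emph{maximally nonassociative} if
every associative triple is constant, that is, has $u=v=w$. The notion goes
back to Kepka \cite{kep}. Gro\v sek and Hor\'ak \cite{gh}, who were
motivated by cryptography, conjectured that there are no nontrivial
examples. A quasigroup of order nine \cite{dv} refuted this, and infinite
families followed, first from nearfields \cite{dl} and then from quadratic
orthomorphisms \cite{dw1,lis}. Dr\'apal and Wanless \cite{dw2} went on to
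determine how often the latter construction succeeds. Our purpose is to
give a simpler proof of their theorem.

Let $\F=\F_q$, where $q$ is odd, and let $\chi$ be the quadratic character
of $\F$, with $\chi(0)=0$. Write $\Sigma$ for the set of $(a,b)\in\F^2$ such
that $a\ne b$ and $\chi(ab)=\chi((1-a)(1-b))=1$. Given $(a,b)\in\Sigma$, put
\begin{equation}\label{e:op}
u*v=u+\lambda(v-u)\cdot(v-u),\quad\text{where}\quad
\lambda(d)=\begin{cases}a&\text{if $d$ is a square,}\\
b&\text{otherwise.}\end{cases}
\end{equation}
The map $d\mapsto\lambda(d)\cdot d$ is a \emph{quadratic orthomorphism}, and
$Q_{a,b}=(\F,*)$ is a quasigroup, see \cite{eva}. All implied constants in
this paper are absolute. In particular, they do not depend on the
characteristic.

\begin{thm}[Dr\'apal and Wanless \cite{dw2}]\label{t:main}
The number $\sigma(q)$ of pairs $(a,b)\in\Sigma$ such that $Q_{a,b}$ is
maximally nonassociative satisfies
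\[
\frac{\sigma(q)}{q^2}=O(q^{-1/2})+
\begin{cases}
953\cdot2^{-15}&\text{if $q\equiv1\bmod4$,}\\
825\cdot2^{-16}&\text{if $q\equiv3\bmod4$.}
\end{cases}
\]
Hence these two constants are the limits of $\sigma(q)/q^2$ in the
respective residue classes.
\end{thm}

The proof in \cite{dw2} sorts associative triples into sixteen types and,
after a change of variables, derives character conditions type by type. It
then compares the roots of fifteen polynomials in order to apply the Weil
bound. Finally it enumerates the admissible character patterns, which for
$q\equiv1\bmod4$ involves ten families, most of which branch further.

We retain from \cite{dw1,dw2} the sixteen types, their two symmetries, and
the plan of applying the Weil bound with one variable held fixed. The new
step is to treat the types as the vertices of a cube, with the character
conditions as arrows on its edges. One identity then deals with all types
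and both residue classes at once, and the enumeration becomes four short
counts that can be read from one picture. A similar device is known in
optimisation, where Stickney and Watson \cite{sw} modelled linear
complementarity problems by oriented cubes.

No result of \cite{dw1,dw2} is used in the proof. The only outside input is
the Weil bound, in the following form \cite[Theorem~5.41]{ln}.

\begin{thm}\label{t:weil}
If $f\in\F[Y]$ has degree $d\ge1$ and is not a constant multiple of the
square of a polynomial, then
$\bigl|\sum_{b\in\F}\chi(f(b))\bigr|\le(d-1)\sqrt q$.
\end{thm}

Section~\ref{s:cube} constructs the oriented cube. Section~\ref{s:indep}
shows that twelve of its edges behave like independent coin tosses.
Sections~\ref{s:three} and~\ref{s:one} contain the counts for
$q\equiv3\bmod4$ and $q\equiv1\bmod4$, respectively, and
Section~\ref{s:concl} compares the outcome with \cite{dw2}.

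\section{Quadratic residues and the cube}\label{s:cube}

Fix $(a,b)\in\Sigma$ and write $\bar x=1-x$. Thus
$\chi(a)=\chi(b)\ne0$ and $\chi(\bar a)=\chi(\bar b)\ne0$.
The \emph{cube} has the vertices $(A,B,C,D)\in\{a,b\}^4$, and two vertices
are joined by an edge \emph{in direction $i$} if they differ only in
position $i$. We write particular vertices as words, such as $\w{aabb}$, and
edges as words with a gap, such as $\w{aa\gap b}$. Regarded in this way, the
cube is the same graph for every $(a,b)$. The \emph{antipode} of a vertex or
an edge is obtained by exchanging the two letters.

At the vertex $(A,B,C,D)$ define
\begin{equation}\label{e:P}
\begin{aligned}
P_1&=BD-C, &\qquad P_3&=\bar AP_1+P_2=A-D+\bar ABD,\\
P_2&=\bar D-\bar A\bar C, & P_4&=P_1+BP_2=B-C-\bar AB\bar C.
\end{aligned}
\end{equation}
The key observation is that $P_i$ does not depend on the $i$th letter. It
therefore takes the same value at both ends of an edge in direction $i$, and
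we call this value the \emph{label} of the edge. Orient the edge towards the
end whose $i$th letter is $\lambda(P_i)$. As usual, a vertex is a
\emph{sink} if all its edges point to it, and a \emph{source} if all point
away from it.

\begin{prop}\label{p:cube}
Suppose that no label is zero. Then $Q_{a,b}$ is maximally nonassociative if
and only if the oriented cube has no source and no sink.
\end{prop}

\begin{proof}
For a triple $(u,v,w)$ put
\[
d_1=v-u,\qquad d_2=w-v,\qquad d_3=w-(u*v),\qquad d_4=(v*w)-u,
\]
and call $(A,B,C,D)=(\lambda(d_1),\dots,\lambda(d_4))$ its \emph{type}.
By \eqref{e:op},
\begin{gather}
d_3=\bar Ad_1+d_2,\qquad d_4=d_1+Bd_2,\label{e:d}\\
(u*v)*w-u*(v*w)=Ad_1+Cd_3-Dd_4=P_2d_1-P_1d_2.\label{e:assoc}
\end{gather}
If the triple is associative and not constant, then \eqref{e:assoc} gives
$(d_1,d_2)=t(P_1,P_2)$ for some $t\ne0$. Comparing \eqref{e:P} with
\eqref{e:d}, we find that $d_i=tP_i$ for all four $i$. Hence
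\begin{equation}\label{e:type}
\bigl(\lambda(tP_1),\lambda(tP_2),\lambda(tP_3),\lambda(tP_4)\bigr)
=(A,B,C,D).
\end{equation}
Conversely, let \eqref{e:type} hold for some vertex and some $t\ne0$. The
nonconstant triple $(-tP_1,0,tP_2)$ has $d_1=tP_1$ and $d_2=tP_2$, so its
type begins with $A,B$. Then $d_3=tP_3$ and $d_4=tP_4$ by \eqref{e:d}. Its
type is thus $(A,B,C,D)$, and it is associative by \eqref{e:assoc}.

Finally, if $t$ is a nonzero square then \eqref{e:type} says that the vertex
is a sink, and if $t$ is a nonsquare then it says that the vertex is a
source.
\end{proof}

Most labels are products of simple factors. Indeed, \eqref{e:P} gives
\begin{equation}\label{e:fixed}
\begin{aligned}
P_1&=-\bar BC\ \text{ if }C=D, &\quad P_1&=-C\bar D\ \text{ if }C=B,
&\quad P_3&=\bar ABD\ \text{ if }A=D,\\
P_2&=A\bar D\ \text{ if }D=C, & P_2&=C\bar D\ \text{ if }D=A,
& P_4&=-\bar AB\bar C\ \text{ if }B=C.
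\end{aligned}
\end{equation}
Call an edge \emph{fixed} if its label is covered by \eqref{e:fixed}, and
\emph{free} otherwise. Say that an edge is oriented \emph{towards} a vertex
$z$ if it points to the end that is nearer to $z$.

\begin{lem}\label{l:fixed}
The fixed edges have nonzero labels, and all of them are oriented towards
the vertex $z$ given in Table~\ref{T:z}.
\end{lem}

\begin{table}[ht]
$\begin{array}{c|cccc}
(\chi(a),\chi(\bar a))&(1,1)&(-1,-1)&(1,-1)&(-1,1)\\ \hline
q\equiv1\bmod4&\w{aaaa}&\w{aabb}&\w{bbba}&\w{bbab}\\
q\equiv3\bmod4&\w{baab}&\w{baba}&\w{abbb}&\w{abaa}
\end{array}$
\medskip
\caption{\label{T:z}The vertex $z$.}
\end{table}

\begin{proof}
By \eqref{e:fixed}, the label of a fixed edge in direction $1$, $2$, $3$ or
$4$ has the same character as $-a\bar a$, $a\bar a$, $\bar a$ or $-a$,
respectively. So take
$z=\bigl(\lambda(-a\bar a),\lambda(a\bar a),\lambda(\bar a),
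\lambda(-a)\bigr)$.
\end{proof}

There are twelve free edges. Six of them are listed here with their labels,
as given by \eqref{e:P}:
\begin{equation}\label{e:free}
\begin{array}{l@{\qquad}l@{{}={}}l}
\w{\gap aba}& a^2-b & h_3(a,b)\\
\w{a\gap ab}& \bar b-\bar a^2 & h_4(a,b)\\
\w{aa\gap b}& a-b+\bar aab & h_5(a,b)\\
\w{aab\gap}& a-b-\bar aa\bar b & h_6(a,b)\\
\w{ab\gap b}& a-b+\bar ab^2 & \bar b\,h_7(a,b)\\
\w{aba\gap}& b-a-\bar a^2b & -a\,h_8(a,b).
\end{array}
\end{equation}
The other six are their antipodes, whose labels arise by exchanging $a$ and
$b$. The polynomials used in \eqref{e:free} are taken from the list
\begin{equation}\label{e:h}
\begin{aligned}
h_1&=Y, &\qquad h_5&=X-(1-X+X^2)Y,\\
h_2&=1-Y, & h_6&=X^2-(1-X+X^2)Y,\\
h_3&=X^2-Y, & h_7&=X-(1-X)Y,\\
h_4&=2X-X^2-Y, & h_8&=1-(2-X)Y,
\end{aligned}
\end{equation}
which we extend by putting $h_{j+8}(X,Y)=h_j(Y,X)$ for $1\le j\le8$. Up to
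sign, these polynomials also occur in the criterion of
\cite[Theorem~3.5]{dw1}.

The free edges form the graph $\Gamma$ of Figure~\ref{F:graph}. It consists
of two \emph{hubs} $\w{abab}$ and $\w{baba}$, an upper and a lower path
between them, and two pendant edges at each hub. The four vertices
$\w{aaaa}$, $\w{bbbb}$, $\w{abba}$ and $\w{baab}$ lie on no free edge and
are omitted from $\Gamma$.

\begin{figure}[ht]
\begin{tikzpicture}[x=2.1cm,y=0.9cm]
\node (h)  at (1,0)  {$\w{abab}$};
\node (k)  at (5,0)  {$\w{baba}$};
\node (u1) at (2,1)  {$\w{\ul{a}aa\ul{b}}$};
\node (u2) at (3,1)  {$\w{\ul{aa}bb}$};
\node (u3) at (4,1)  {$\w{a\ul{ab}a}$};
\node (l1) at (2,-1) {$\w{b\ul{ba}b}$};
\node (l2) at (3,-1) {$\w{\ul{bb}aa}$};
\node (l3) at (4,-1) {$\w{\ul{b}bb\ul{a}}$};
\node (p1) at (0,1)  {$\w{\ul{aba}a}$};
\node (p2) at (0,-1) {$\w{\ul{ab}b\ul{b}}$};
\node (p3) at (6,1)  {$\w{\ul{ba}a\ul{a}}$};
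\node (p4) at (6,-1) {$\w{\ul{bab}b}$};
\draw (h)--(u1)--(u2)--(u3)--(k);   % upper path
\draw (h)--(l1)--(l2)--(l3)--(k);   % lower path
\draw (p1)--(h)--(p2);              % pendant edges
\draw (p3)--(k)--(p4);
\end{tikzpicture}
\caption{\label{F:graph}The graph $\Gamma$. At each vertex the underlined
positions are the directions of the fixed edges.}
\end{figure}

For any vertex $z$ of the cube, let $N(z)$ be the number of ways to orient
the free edges so that, with the fixed edges oriented towards $z$, the cube
has no source and no sink. If $z\notin\Gamma$ then $z$ is itself a sink, so
$N(z)=0$. The antipodal map and the map $(A,B,C,D)\mapsto(B,A,D,C)$ are
automorphisms of the cube that act on Figure~\ref{F:graph} as the half-turn
and the left--right reflection. Both maps therefore preserve $N$.

\begin{lem}\label{l:rule}
Let $z\in\Gamma$, and let $R(z)$ be the set of vertices of $\Gamma$, other
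than the hubs, whose underlined letters all agree with the corresponding
letters of $z$. Then $N(z)$ is the number of orientations of $\Gamma$ in
which
\begin{enumerate}
\item[(i)] no vertex of $R(z)$ is a sink, and no antipode of a vertex of
$R(z)$ is a source; and
\item[(ii)] neither hub is a source or a sink.
\end{enumerate}
\end{lem}

\begin{proof}
A fixed edge in direction $i$ points to its end $x$ exactly when $x$ and $z$
agree in position $i$. A vertex outside $\Gamma$ is neither $z$ nor the
antipode of $z$, so it is not a sink or a source. At a vertex $x\in\Gamma$
that is not a hub, the fixed edges all point inwards if and only if
$x\in R(z)$, and all point outwards if and only if the antipode of $x$ is in
$R(z)$. The hubs lie on no fixed edge.
\end{proof}

\section{Independent characters}\label{s:indep}

The next lemma is an instance of a standard principle, for a general form of
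which see Slavov \cite[Theorem~1]{sla}. In our case there is a quick direct
proof, since every $h_j$ is linear in one of its variables.

\begin{lem}\label{l:indep}
For any $\eps_1,\dots,\eps_{16}\in\{-1,1\}$, there are
$2^{-16}q^2+O(q^{3/2})$ pairs $(a,b)\in\F^2$ such that
$\chi(h_j(a,b))=\eps_j$ for all $j$.
\end{lem}

\begin{proof}
Each polynomial in \eqref{e:h} has the form $s(X)-r(X)Y$, with $r\ne0$ and
with $r$ and $s$ coprime. So each $h_j$ is irreducible and has at most $q$
zeros in $\F^2$. Moreover, no two of the $h_j$ are proportional. Indeed, as
$q$ is odd, the only two that involve the same set of monomials are
$h_7=XY+X-Y$ and $h_{15}=XY-X+Y$, and these are not proportional either.

The number that we seek is
\[
2^{-16}\sum_{a,b\in\F}\ \prod_{j=1}^{16}
\bigl(1+\eps_j\chi(h_j(a,b))\bigr)+O(q).
\]
After expanding the product, it suffices to prove that
$\sum_{a,b}\chi(f(a,b))=O(q^{3/2})$ whenever $f$ is a nonempty product of
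distinct $h_j$. Exchanging $X$ and $Y$ if necessary, write $f=(s-rY)g$,
where $s-rY$ is one of $h_1,\dots,h_8$ and $g$ is the product of the other
factors. By Gauss's lemma, $s-rY$ does not divide $g$ in $\F(X)[Y]$. Thus
$g(X,s/r)$ is a nonzero rational function of bounded degree. For all but
$O(1)$ values of $a$ we therefore have $r(a)\ne0$ and
$g(a,s(a)/r(a))\ne0$. For such $a$ the polynomial $f(a,Y)$ has the simple
root $s(a)/r(a)$, and Theorem~\ref{t:weil} gives
$\sum_b\chi(f(a,b))=O(\sqrt q)$. The remaining values of $a$ contribute
$O(q)$ in total.
\end{proof}

\begin{prop}\label{p:reduce}
We have $\sigma(q)=2^{-16}q^2\sum_zN(z)+O(q^{3/2})$, where $z$ runs over the
four entries in the row of Table~\ref{T:z} that corresponds to $q$.
\end{prop}

\begin{proof}
Discard the $O(q)$ pairs $(a,b)$ for which $a=b$ or some $h_j(a,b)$
vanishes. A remaining pair lies in $\Sigma$ if and only if
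$\chi(a)=\chi(b)$ and $\chi(\bar a)=\chi(\bar b)$, and in that case no label
is zero. So there are four admissible choices for the characters of
$h_1,h_2,h_9,h_{10}$, one for each $z$. Once that choice is made,
\eqref{e:free} puts the $2^{12}$ choices for the other characters in
bijection with the orientations of the free edges. By
Proposition~\ref{p:cube} and Lemma~\ref{l:fixed}, exactly $\sum_zN(z)$ of
the $2^{16}$ character patterns yield maximally nonassociative quasigroups.
Now apply Lemma~\ref{l:indep} to each of them.
\end{proof}

\section{The count when $-1$ is a nonsquare}\label{s:three}

\begin{prop}\label{p:three}
$N(\w{abab})=5^2$ and $N(\w{abaa})=20^2$.
\end{prop}

\begin{proof}
Figure~\ref{F:graph} shows that
\[
R(\w{abab})=\{\w{abaa},\w{abbb},\w{aaab},\w{bbab}\}
\quad\text{and}\quad R(\w{abaa})=\{\w{abaa},\w{bbab}\}.
\]
In neither case does Lemma~\ref{l:rule} impose a condition at $\w{aabb}$ or
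$\w{bbaa}$. The left and right halves of $\Gamma$ may thus be oriented
independently. Taking antipodes and reversing all arrows matches the
permitted orientations of one half with those of the other. Hence
$N(z)=n^2$, where $n$ is the count for the left half.

The left half consists of two arms of length one and two arms of length two,
all attached to the hub $\w{abab}$. An unrestricted arm has $2$ or $4$
orientations, according to its length. If its vertex next to the hub is in
$R(z)$, then condition (i) reduces these numbers to $1$ and $3$. Since
$\w{abaa}\in R(z)$, the edge from $\w{abaa}$ points to the hub, which is
therefore not a source. The hub is a sink in exactly $4$ orientations,
namely those in which its four edges point to it and the two outer edges are
arbitrary. All $4$ of these satisfy (i). It follows that
\[
n=1\cdot1\cdot3\cdot3-4=5\ \text{ for }z=\w{abab},\qquad
n=1\cdot2\cdot4\cdot3-4=20\ \text{ for }z=\w{abaa}.\qedhere
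\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} for $q\equiv3\bmod4$]
We have $N(\w{baab})=0$ and, by symmetry, $N(\w{baba})=N(\w{abab})$ and
$N(\w{abbb})=N(\w{abaa})$. The sum in Proposition~\ref{p:reduce} is thus
$0+25+400+400=825$.
\end{proof}

\section{The count when $-1$ is a square}\label{s:one}

An oriented path has no sink among its inner vertices precisely when all of
its edges point away from one of its vertices. A path with $m$ edges thus
has $m+1$ such orientations. The same holds for sources, with the arrows
reversed.

\begin{prop}\label{p:one}
$N(\w{bbba})=28^2$ and $N(\w{aabb})=338$.
\end{prop}

\begin{proof}
We have $R(\w{bbba})=\{\w{bbba},\w{bbaa}\}$. Condition (i) of
Lemma~\ref{l:rule} says that the path
$\w{baba},\w{bbba},\w{bbaa},\w{bbab}$ has no inner sink and that the
antipodal path has no inner source. Each path can be so oriented in $4$
ways. This orients one edge at each hub and leaves six edges, three at each
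hub. At either hub, condition (ii) excludes exactly one of the $8$
orientations of those three edges. Hence $N(\w{bbba})=(4\cdot7)^2$.

Next, $R(\w{aabb})=\{\w{aaab},\w{aabb},\w{aaba}\}$. Condition (i) now says
that the upper path is oriented away from one of its five vertices, say $x$,
and the lower path towards one of its five vertices, say $y$. With the four
pendant edges this gives $5\cdot5\cdot2^4=400$ orientations. A hub $H$ is a
source if and only if $x=H$, $y\ne H$ and both pendant edges at $H$ point
away from it. This happens in $4\cdot2^2=16$ orientations. Likewise, $H$ is
a sink in $16$ orientations, all of which have $y=H$ and $x\ne H$. For both
hubs to violate (ii), $x$ must be one hub and $y$ the other, and then the
pendant edges are determined. There are $2$ such orientations. By
inclusion--exclusion, $N(\w{aabb})=400-4\cdot16+2=338$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} for $q\equiv1\bmod4$]
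We have $N(\w{aaaa})=0$ and, by symmetry, $N(\w{bbab})=N(\w{bbba})$. The sum
in Proposition~\ref{p:reduce} is thus $0+338+784+784=2\cdot953$.
\end{proof}

\section{Conclusions}\label{s:concl}

The four counts can be checked individually against the original proof. The
numbers $2^{-15}N(z)$, for $N(z)=25$, $400$, $338$ and $784$, are
$25\cdot2^{-15}$, $25\cdot2^{-11}$, $169\cdot2^{-14}$ and $49\cdot2^{-11}$.
These are the four slice densities found in Sections~4 and~5 of \cite{dw2}.

Our error term has the same order as the one in \cite{dw2}. That paper also
supplies numerical values for the implied constants, and it analyses the
$O(q)$ pairs at which a label vanishes. Neither is needed for the limits,
and we have not pursued them.

\end{document}
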